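\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\jobs}{\mathcal{J}}

\title{Approximation Schemes for Total Weighted Completion Time in Multiple Cluster Scheduling and Multiple Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the scheduling of parallel jobs on identical clusters so as to minimize the total weighted completion time. Constant factor approximations have been known since the 1990s. To our knowledge, no approximation scheme was known when the number of machines is part of the input, even for one cluster. We give a polynomial time approximation scheme. It handles any number of clusters, any number of machines, release dates and moldable jobs, and it also applies when each job needs contiguous machines. Since the problem is strongly NP-hard, there is no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$.

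The algorithm builds on the partitioning technique of Jansen and Rau for the makespan, which solves the problem on one merged cluster and then cuts the solution apart. Merging whole clusters would destroy the completion times. We show that it suffices to merge parts of clusters that cover the same time interval, and that a constant number of merged parts is enough.
\end{abstract}

\section{Introduction}
We study the min-sum versions of Multiple Cluster Scheduling and Multiple Strip Packing. An instance of \emph{Sum-MCS} consists of a set $\jobs$ of $n$ jobs and $N$ clusters with $m$ identical machines each. Job $j$ has a weight $w_j\ge1$, a release date $r_j\ge0$, and a nonempty list of \emph{modes} $(q,p)$, where $q\in\{1,\dots,m\}$ is the \emph{width} and $p\ge1$ is the \emph{processing time}. All these numbers are integers in binary encoding. The \emph{work} of a mode is $qp$. A job with a single mode is called rigid, and a job with several modes is called moldable.

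A schedule chooses for each job a mode, a cluster and a start time of at least $r_j$. The job then runs without interruption up to its completion time $C_j$. At every time, the jobs running on a cluster must have total width at most $m$. We want to minimize $\sum_j w_jC_j$. We write $w(X)$ for the total weight of a job set $X$, and we may assume $N\le n$.

In the second problem, \emph{Sum-MSP}, each job must in addition keep one interval of consecutive machines. The jobs are then rectangles packed into $N$ strips, and the objective is the weighted sum of the heights of their upper edges.

For one cluster and rigid jobs, Sum-MCS is the classical problem $P|\mathit{size}_j,r_j|\sum w_jC_j$. For several clusters it models servers that run many jobs at once subject to a capacity, such as their number of cores. The objective measures the average waiting of the users, while the makespan measures only the last completion.

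An algorithm has approximation ratio $\alpha$ if it always returns a schedule of cost at most $\alpha\OPT$. A polynomial time approximation scheme (PTAS) achieves ratio $1+\eps$ in polynomial time for every fixed $\eps>0$.

For one cluster and rigid jobs without release dates, Turek et al.~\cite{TSWY} obtained ratio $32$ in the unweighted case. Schwiegelshohn et al.~\cite{SLWTY} improved this to $8$, and gave ratio $8.53$ for arbitrary weights. Approximation schemes are known if all jobs are sequential~\cite{Afrati,SW}, if $m$ is constant~\cite{FJP}, or if all processing times are equal and there are no release dates~\cite{EL}. We remove all these restrictions.

\begin{theorem}\label{thm:main}
There is a PTAS for Sum-MCS and there is a PTAS for Sum-MSP. Both $N$ and $m$ are part of the input.
\end{theorem}

Both problems are strongly NP-hard already for $N=m=1$~\cite{LRB}, so the running time cannot be made polynomial in $1/\eps$ unless $\mathrm{P}=\mathrm{NP}$. The makespan behaves differently. For several clusters it cannot be approximated better than $2$ unless $\mathrm{P}=\mathrm{NP}$~\cite{Zhuk}.

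The main subroutine solves a problem with a bounded horizon $H>0$. A \emph{partial schedule} schedules some of the jobs and \emph{rejects} the others. Its \emph{length} is its last completion time, and its \emph{$H$-cost} is
\[
\sum_{j\text{ scheduled}}w_jC_j+H\sum_{j\text{ rejected}}w_j .
\]
Let $\OPT_H$ be the least $H$-cost of a partial schedule of length at most $H$.

\begin{theorem}\label{thm:horizon}
For both problems and every fixed $\delta>0$, there is a polynomial time algorithm that, given $H$, finds a partial schedule of length at most $(1+\delta)H$ and $H$-cost at most $\OPT_H+\delta H\,w(\jobs)$.
\end{theorem}

Our starting point is the partitioning technique of Jansen and Rau~\cite{JR}. They replace the $N$ clusters by one cluster that runs $N$ times as long, apply an asymptotic approximation scheme, and cut the result into pieces. The jobs hit by the cuts are collected on clusters of their own. For our objective this cannot be done with whole clusters, because it matters when each job runs. We therefore divide each cluster into rectangular parts and merge only parts with the same time interval and the same width. A job can be moved freely inside such a merged part without changing its cost significantly.

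\subsection{Related Work}
Table~\ref{tab} lists the closest results for the total weighted completion time.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|p{0.5\textwidth}|l}
Clusters & Ratio & Remarks & Source\\\hline
$1$ & $32$ & Rigid, unweighted, no release dates & \cite{TSWY}\\
$1$ & $8.53$ & Rigid, no release dates & \cite{SLWTY}\\
$1$ & $O(1)$ & Moldable, release dates & \cite{CPSSSW}\\
$N$ & $O(1)$ & Rigid, no release dates & \cite{Remy}\\\hline
$1$ & PTAS & All widths equal to one, release dates & \cite{Afrati}\\
$1$ & PTAS & Constant $m$, release dates & \cite{FJP}\\
$1$ & PTAS & Rigid, equal processing times, no release dates & \cite{EL}\\\hline
$N$ & PTAS & Moldable, release dates, contiguous or not & This paper
\end{tabular}
\caption{Results for parallel jobs with a min-sum objective.}\label{tab}
\end{table}

For the makespan on several clusters, the optimal ratio $2$ is achieved in linear time for $N\ge3$~\cite{JR}. See~\cite{EJOP} for recent work on that objective.

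Besides the partitioning technique, we use several known ideas. Our initial schedule follows the interval-indexed linear programs and the doubling method of~\cite{HSSW,CPSSSW}. Separating scales and stretching time are standard for min-sum objectives~\cite{Afrati,SW}. Linear grouping is due to Fernandez de la Vega and Lueker~\cite{VL}, and our treatment of short jobs is that of Kenyon and R\'emila~\cite{KR}. Packings into few containers with one stretched dimension were developed for the geometric knapsack problem~\cite{JS,GGHIKW}. There it does not matter at which height an item lies, whereas we have to preserve this height. Giving up the least valuable bins is familiar from the multiple knapsack problem~\cite{CK}, and we round vertex solutions as in~\cite{LST}.

\subsection*{Organization of this Paper}
Section~\ref{sec:part} states the two forms of the partitioning technique that we need and derives Theorem~\ref{thm:main} from Theorem~\ref{thm:horizon}. Section~\ref{sec:scheme} proves Theorem~\ref{thm:horizon}. Every step applies to both problems unless we distinguish them.

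\section{Partitioning Technique}\label{sec:part}
A \emph{packing of width $\omega$} places jobs in fixed modes as nonoverlapping rectangles into $[0,\omega]\times[0,\infty)$, ignoring release dates. The second coordinate is time. We allow real machine coordinates. Since the widths of the jobs are integers, rounding all left edges down makes these coordinates integral and creates no overlap.

The algorithm Next Fit Decreasing Height (NFDH) sorts the jobs by nonincreasing processing time and fills shelves from left to right. It opens a new shelf whenever the next job does not fit. If the jobs have width at most $\omega$, processing time at most $p_{\max}$ and total work $A$, it finds a packing of width $\omega$ and length at most $2A/\omega+p_{\max}$~\cite{CGJT}.

We cut merged solutions in two directions. The first lemma is the cut used in~\cite{JR} for approximation schemes on several clusters.

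\begin{lemma}\label{lem:time}
A packing of length at most $gT$ can be split into $g$ packings of the same width, each of length at most $T+p_{\max}$.
\end{lemma}
\begin{proof}
Packing $i$ receives the jobs that start in $[(i-1)T,iT)$, moved down by $(i-1)T$.
\end{proof}

\begin{lemma}\label{lem:width}
Consider items of total width at most $\omega_1+\dots+\omega_g$. After removing at most $g-1$ of them, the rest can be split into $g$ sets such that set $i$ has total width at most $\omega_i$.
\end{lemma}
\begin{proof}
Lay the items side by side and cut at the $g-1$ points $\omega_1+\dots+\omega_i$ with $i<g$. Remove the items that contain such a point in their interior.
\end{proof}

\subsection*{A reference schedule}
We first compute a rough estimate of when each job should finish.

\begin{lemma}\label{lem:ref}
In polynomial time we can find powers of two $t_j$ with $\sum_jw_jt_j\le128\,\OPT$, and a contiguous schedule in which every job $j$ completes by time $t_j$.
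\end{lemma}
\begin{proof}
An optimal schedule ends by the largest release date plus the sum of the longest processing times of the jobs. So polynomially many indices $k\ge0$ suffice below. Let $a_{jk}$ be the least work of a mode of $j$ with $r_j+p\le2^k$. We introduce a variable $x_{jk}\ge0$ whenever such a mode exists, and solve
\[
\min\sum_{j,k}w_j2^kx_{jk}\quad\text{subject to}\quad
\sum_kx_{jk}=1\ \ \forall j,\qquad
\sum_ja_{jk}x_{jk}\le Nm2^k\ \ \forall k .
\]
Setting $x_{jk}=1$ if $2^{k-1}<C_j\le2^k$ in an optimal schedule shows that the value is at most $2\OPT$.

Let $k_j$ be the least $k$ with $\sum_{k'\le k}x_{jk'}\ge1/2$, and give $j$ the mode that attains $a_{jk_j}$. Then $2^{k_j}\le2\sum_k2^kx_{jk}$. Since $a_{jk}$ is nonincreasing in $k$, we also have $a_{jk_j}\le2\sum_{k\le k_j}a_{jk}x_{jk}$. Hence the jobs with $k_j=k$ have total work at most $4Nm2^k$.

NFDH packs these jobs with width $m$ and length at most $9N2^k$. By Lemma~\ref{lem:time}, they fit on the $N$ clusters with length $10\cdot2^k$. We run them during $[10\cdot2^k,20\cdot2^k)$, which respects their release dates. The values $t_j=2^{k_j+5}$ have the claimed properties.
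\end{proof}

\subsection*{Reduction to a bounded horizon}
\begin{lemma}\label{lem:reduction}
Theorem~\ref{thm:horizon} implies Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Assume that $1/\eps\ge2$ is an integer and let $D=\eps^{-2}$. For an offset $a\in\{0,\dots,D-1\}$ and $i\in\mathbb Z$, define
\[
\tau_i=2^{a+iD},\qquad \jobs_i=\{j:\tau_i\le t_j<\tau_{i+1}\}.
\]
Fix a job $j$ and let $a$ vary. The ratio $\tau_i/t_j$ for the set $\jobs_i$ containing $j$ takes each of the values $1,1/2,\dots,2^{-(D-1)}$ once, so its average is at most $2/D$. By trying all offsets we find one with
\begin{equation}\label{eq:offset}
\sum_i\tau_i\,w(\jobs_i)\le256\,\eps^2\,\OPT .
\end{equation}

For each nonempty $\jobs_i$, apply Theorem~\ref{thm:horizon} with $H_i=\tau_{i+1}/\eps$ and the constant $\delta=\tau_i/H_i=\eps2^{-D}$. If we take an optimal schedule of $\jobs_i$ and reject the jobs that finish after $H_i$, the $H_i$-cost is at most $\OPT(\jobs_i)$. Hence we obtain a partial schedule of length at most $H_i+\tau_i$ and $H_i$-cost at most $\OPT(\jobs_i)+\tau_iw(\jobs_i)$.

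We run the rejected jobs as in the reference schedule, delayed by $H_i+\tau_i$. They finish by $H_i+\tau_i+\tau_{i+1}\le(1+2\eps)H_i$. The result is a schedule of all of $\jobs_i$ with length at most $2H_i$ and cost at most $(1+2\eps)(\OPT(\jobs_i)+\tau_iw(\jobs_i))$.

Finally, we delay this schedule by $4\tau_i/\eps$. It then ends by $4\tau_i/\eps+2H_i\le4\tau_{i+1}/\eps$, so the schedules for different $i$ do not overlap. Restricting an optimal schedule to the sets $\jobs_i$ shows that $\sum_i\OPT(\jobs_i)\le\OPT$. By~\eqref{eq:offset}, the total cost is at most
\[
(1+2\eps)\OPT+(2+4/\eps)\sum_i\tau_iw(\jobs_i)\le(1+1282\eps)\OPT .
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\section{An Approximation Scheme for a Bounded Horizon}\label{sec:scheme}
In this section we prove Theorem~\ref{thm:horizon}. We scale time so that $H=1$, write $W=w(\jobs)$, and assume that $1/\delta\ge4$ is an integer. We will achieve length $1+6\delta$ and cost $\OPT_1+13\delta W$, which suffices after rescaling $\delta$. A \emph{constant} may depend on $\delta$.

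Sections~\ref{sec:simplify} to~\ref{sec:short} transform an optimal partial schedule $S^*$ into a solution with a short description. Section~\ref{sec:assign} shows how to find such a solution. Rejecting a further job $j$ raises the cost by at most $w_j$, so we only have to control the total weight that we reject.

\subsection{Simplify}\label{sec:simplify}
The intervals $(\delta^{5k+4},\delta^{5k-1}]$ for $k=1,\dots,1/\delta$ are disjoint. For one of them, the jobs of $S^*$ whose processing time lies in the interval have weight at most $\delta W$. We reject these jobs and set
\[
\eta=\delta^{5k},\qquad \mu=\delta^4\eta,\qquad \eta'=(1+5\delta)\eta,\qquad L=1/\eta .
\]
Each remaining job of $S^*$ is either \emph{long}, with $p>\eta/\delta$, or \emph{short}, with $p\le\mu$. We will also need the constants
\[
Z=3L\cdot4^{L^2},\qquad K=(Z+1)(Z/\delta)^{1/\delta},\qquad \gamma=\delta/K .
\]

For $\ell\in\{0,\dots,L-1\}$, \emph{layer} $\ell$ is the time interval $[\ell\eta,(\ell+1)\eta)$. A \emph{span} $[a,b]$ is a nonempty set of consecutive layers. In the final schedule, layer $\ell$ will be executed during $[(\ell+1)\eta',(\ell+2)\eta')$. Accordingly, a mode $(q,p)$ of job $j$ is \emph{admissible} for $[a,b]$ if
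\[
r_j\le(a+1)\eta\qquad\text{and}\qquad p\le(b-a+1)\eta' .
\]

The span of a short job is the layer in which it starts in $S^*$. The span of a long job consists of the layers throughout which it runs. These layers have total length at least $p-2\eta\ge(1-2\delta)p$, and $(1+5\delta)(1-2\delta)\ge1$. So in both cases the mode used by $S^*$ is admissible for the span $[a,b]$ of the job, and $b\eta\le C_j$.

A \emph{piece} has a span and a width $\omega$, and it holds jobs in modes that are admissible for its span. There are three kinds of pieces.
\begin{itemize}
\item A \emph{slot} holds one job, of width at most $\omega$.
\item A \emph{row} holds jobs of width at most $\gamma m$ each and of total width at most $\omega$.
\item A \emph{box} spans a single layer and holds jobs with $p\le\mu$. Ignoring release dates and contiguity, these jobs have a schedule of length $\eta+\mu$ on $\omega$ machines.
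\end{itemize}

A \emph{layout} is an ordered list of pieces. For Sum-MCS it is \emph{feasible} if, for each layer, the pieces whose span contains the layer have total width at most $m$. For Sum-MSP it is feasible if there are offsets $0\le \xi_P\le m-\omega_P$ such that $\xi_P+\omega_P\le \xi_{P'}$ whenever $P$ precedes $P'$ and their spans meet. Any placement of the pieces as disjoint rectangles has this form, after sorting by left edges. Deleting or narrowing pieces preserves feasibility of the layout.

An \emph{arrangement} gives each cluster a feasible layout, such that each job is held by at most one piece. Jobs that are not held are rejected. A job $j$ in a piece with span $[a,b]$ is charged $w_jb\eta$, and a rejected job is charged $w_j$. The \emph{charge} of the arrangement is the sum over all jobs.

\subsection{Long Jobs}
We first treat each cluster separately. The long jobs determine its layout, and the short jobs stay together in the space between them.

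\begin{lemma}\label{lem:pieces}
There is an arrangement of charge at most $\OPT_1+3\delta W$ in which each cluster has at most $K$ rows and boxes in total, and at most $L/\gamma$ slots.
\end{lemma}
\begin{proof}
Fix a cluster and let $W_c$ be the weight of its long and short jobs in $S^*$. We put these jobs into pieces with their own spans and reject weight at most $2\delta W_c$. Together with the weight $\delta W$ rejected above, this gives the bound on the charge. At first we ignore the condition $q\le\gamma m$ for rows.

\emph{Case 1: Sum-MCS.} For each span, we form one row from the long jobs with this span. For each layer, we form one box from its short jobs. The width of the box is $m$ minus the total width of the long jobs whose span contains the layer. During the layer, the short jobs use at most this many machines. Those that run beyond the end of the layer all run simultaneously just before its end, and they finish within $\mu$ further time units. So the box is valid. We have at most $2L^2\le K$ pieces and reject nothing.

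\emph{Case 2: Sum-MSP.} Consider a layer $\ell$. The machines not used by long jobs whose span contains $\ell$ form maximal intervals. Each short job of layer $\ell$ lies in one of them. We call such an interval together with its short jobs a \emph{bundle}. Its span is $[\ell,\ell]$ and its weight is the weight of its jobs. The long jobs and the nonempty bundles are called \emph{items}. They are disjoint rectangles in the grid of machines and layers. The \emph{class} of an item records its span and whether it is a job or a bundle. There are at most $2L^2$ classes.

Let $\beta_i=(\delta/Z)^i$. For some $i\in\{0,\dots,1/\delta-1\}$, the items with weight in $(\beta_{i+1}W_c,\beta_iW_c]$ have total weight at most $\delta W_c$. We reject them. Of the other items, those of weight more than $\beta_iW_c$ are \emph{heavy} and the rest are \emph{light}. There are at most $1/\beta_i$ heavy items. Each of them stays in place as a row or box of its own.

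The left and right edges of the heavy items divide the machines into at most $3/\beta_i$ intervals, called slabs. A heavy item uses all machines of a slab or none of them. The \emph{pattern} of a machine is the set of classes of the light items that use it. The classes in a pattern have disjoint spans, so a pattern has at most $L$ elements. There are at most $4^{L^2}$ patterns.

Inside each slab, we reorder the machines so that those with equal patterns are consecutive. For each slab, each pattern occurring in it, and each class in that pattern, we create a piece on these machines with the span of the class. It is a row for a class of jobs and a box for a class of bundles. These pieces are disjoint from each other and from the heavy items, and there are at most $Z/\beta_i$ of them.

For each class, the total width of its pieces equals the total width of its light items. By Lemma~\ref{lem:width}, we can put the light items side by side into these pieces after rejecting at most one item per piece. This rejects weight at most $(Z/\beta_i)\beta_{i+1}W_c=\delta W_c$. Bundles placed side by side form a valid box. The number of pieces is at most $(Z+1)/\beta_i\le K$.

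In both cases, we finally split each job of width more than $\gamma m$ off its row and make it a slot of exactly its width. Each layer meets fewer than $1/\gamma$ such jobs, so there are at most $L/\gamma$ slots.
\end{proof}

\subsection{Merging the Clusters}
The pieces may still have as many as $\Omega(N)$ different widths. We reduce this number to a constant so that equal pieces can be merged. A \emph{family} $f$ is a set of pieces of the same kind, span and width. We denote its size by $g_f$ and its width by $\omega_f$. A cluster without pieces is \emph{spare}.

\begin{lemma}\label{lem:families}
There is an arrangement of charge at most $\OPT_1+6\delta W$ with the following properties.
\begin{enumerate}
\item Each cluster has at most $K'=K+L/\gamma$ pieces, and all pieces are partitioned into a constant number of families.
\item The width of each family of slots is the width of some mode.
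\item The number of spare clusters is at least $\gamma\sum_f(g_f-1)$, where the sum is over the families of rows.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the arrangement from Lemma~\ref{lem:pieces}. If $N<6L^2/\delta$, let every piece be a family of its own. All three properties hold.

Otherwise, we empty the $\lceil2\delta N\rceil\le3\delta N$ clusters that hold the least weight. This rejects weight at most $3\delta W$. Let
\[
z=\lfloor\delta N/(3L^2)\rfloor\ge\delta N/(6L^2).
\]
There are at most $3L^2$ combinations of a kind and a span. For each combination, we sort its pieces by nonincreasing width and divide them into consecutive groups of $z$ pieces, where the last group may be smaller. We widen each piece to the largest width in its group. The groups are our families. There are at most $\lceil K'N/z\rceil$ of them per combination, which is bounded by a constant.

To restore feasibility, we move the pieces of each group, with their jobs, to the original places of the pieces of the preceding group. Those places are wide enough and have the same span. Places that are not reused are deleted. Each piece of a first group gets an emptied cluster of its own, which uses at most $3L^2z\le\delta N$ clusters. No job changes its span, so these moves do not change the charge.

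At least $\delta N$ clusters remain spare. There are at most $KN$ rows and $\gamma KN=\delta N$, which gives the third property.
\end{proof}

\subsection{Short Jobs}\label{sec:short}
Consider a family of $g$ boxes of width $\omega$. Running the boxes one after another gives a schedule of length $F=g(\eta+\mu)$ on a single merged cluster with $\omega$ machines. We describe the job sets that fit there by a constant number of linear inequalities.

A \emph{profile} is a tuple $(u_0,\dots,u_s;u_*)$ with $s\le\delta^{-2}$, whose entries are zero or widths of modes. A \emph{configuration} $C$ is a possibly empty multiset of at most $1/\delta$ indices from $\{1,\dots,s\}$. Let $C(i)$ be the multiplicity of $i$ and let $u(C)=\sum_iC(i)u_i$. We say that $\omega$ \emph{supports} the profile if $\omega\ge\max_{0\le i\le s}u_i$, $\delta\omega\ge u_*$, and there are $y_C\ge0$ for the configurations with $u(C)\le\omega$ such that
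\begin{equation}\label{eq:conf}
\sum_Cy_C=F,\qquad \sum_CC(i)\,y_C=\delta F\quad(i=1,\dots,s).
\end{equation}
This condition is monotone in $\omega$, and there are only constantly many configurations. So we can compute the least $\omega$ that supports the profile, or find that there is none.

A set of jobs with $p\le\mu$ \emph{fits} the profile and the width $\omega$ if it can be partitioned into \emph{compartments} $Y_0,\dots,Y_s,Y_*$ such that the jobs in $Y_i$ have width at most $u_i$ for all $i\in\{0,\dots,s,*\}$, and
\begin{equation}\label{eq:fit}
\sum_{j\in Y_i}p_j\le\delta F+\mu\quad(i=0,\dots,s),\qquad
\sum_{j\in Y_*}q_jp_j\le\omega F-\delta F\sum_{i=1}^su_i .
\end{equation}
Here $(q_j,p_j)$ is the chosen mode of $j$.

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item[(a)] The jobs of a family of $g$ boxes of width $\omega$ fit some profile that $\omega$ supports.
\item[(b)] Suppose that $\omega$ supports a profile and that we are given compartments that fit. Then we can distribute their jobs in polynomial time over $g$ packings of width $\omega$ and length at most $\eta'$.
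\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider the merged schedule of length $F$. Let $Y_*$ be the set of jobs of width at most $\delta\omega$. At most $1/\delta$ of the other jobs run at any time, so their total processing time is at most $F/\delta$. Sort them by nonincreasing width and divide them into consecutive groups $Y_0,\dots,Y_s$. We close a group as soon as its total processing time reaches $\delta F$. Then $s\le\delta^{-2}$ and the first inequalities in~\eqref{eq:fit} hold. For $i\in\{0,\dots,s,*\}$, let $u_i$ be the largest width in $Y_i$, or zero if $Y_i$ is empty.

For $i\ge1$, the jobs of $Y_{i-1}$ have width at least $u_i$ and total processing time at least $\delta F$. Mark exactly $\delta F$ units of their processing with the index $i$. At each time, the marks of the running jobs form a configuration $C$ with $u(C)\le\omega$. Let $y_C$ be the total time at which $C$ occurs. These values satisfy~\eqref{eq:conf}. The marked processing has work at least $\delta F\sum_{i\ge1}u_i$, which gives the last inequality in~\eqref{eq:fit}.

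(b) We first build one packing on the merged cluster. Take a basic solution of~\eqref{eq:conf}. It has at most $s+1$ positive values $y_C$. For each of them we create a block of width $\omega$ and length $y_C+\mu$, and we stack these blocks. The block of $C$ contains $C(i)$ columns of width $u_i$ for each $i$, and a free rectangle of width $v_C=\omega-u(C)$.

We stack jobs of $Y_i$ into each column of index $i$ until their processing time reaches $y_C$ or no job is left. By~\eqref{eq:conf} and~\eqref{eq:fit}, the unplaced jobs of $Y_i$ have total processing time at most $\mu$. We run these jobs and those of $Y_0$ one after another above the blocks. This needs length at most $\delta F+(s+1)\mu$.

Next we fill the free rectangles with $v_C\ge u_*$, one at a time, with jobs of $Y_*$ using NFDH. Suppose that jobs remain after such a rectangle is filled. Let $h_1,\dots,h_k$ be the lengths of its shelves, and let $h_{k+1}$ be the processing time of the next job. Then $h_1+\dots+h_{k+1}>y_C+\mu$, so $h_2+\dots+h_{k+1}>y_C$. Shelf $i$ is filled to a width of more than $v_C-u_*$ with jobs of processing time at least $h_{i+1}$. Hence the rectangle holds work at least $(v_C-u_*)y_C$. This bound is trivially true for the rectangles with $v_C<u_*$.

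By~\eqref{eq:conf}, we have $\sum_Cv_Cy_C=\omega F-\delta F\sum_{i\ge1}u_i$. So the unplaced jobs of $Y_*$ have work at most $u_*F\le\delta\omega F$. NFDH packs them on top with length at most $2\delta F+\mu$.

Since $s\le\delta^{-2}$ and $\mu\le\delta^4F$, the total length is at most
\[
(1+3\delta)F+(2s+3)\mu\le(1+4\delta)F .
\]
Lemma~\ref{lem:time} now yields $g$ packings of length at most $(1+4\delta)(\eta+\mu)+\mu\le\eta'$.
\end{proof}

\subsection{Assigning the Jobs}\label{sec:assign}
The \emph{type} of a nonempty cluster is the ordered list of the families of its pieces. In the arrangement from Lemma~\ref{lem:families} there are only constantly many types. A \emph{blueprint} specifies
\begin{itemize}
\item the value of $\eta$;
\item the families, with their kinds and spans;
\item a width $u_f$ of some mode for each family $f$ of slots, and a profile for each family of boxes;
\item the types that occur, and the number of clusters of each type.
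\end{itemize}
These data determine the sizes $g_f$ and the number of spare clusters. We consider only blueprints that use at most $N$ clusters, obey the constant bounds of Lemma~\ref{lem:families}, and have its third property. A blueprint consists of constantly many values, each from a set of polynomial size. Hence we can enumerate all blueprints. The widths $\omega_f$ are not part of the blueprint. They will be variables of a linear program.

A family of slots or rows has a single compartment, and a family of boxes has the compartments of its profile. An \emph{option} for job $j$ is either rejection, or a compartment together with a mode of $j$ that is allowed there. A mode is allowed if it is admissible for the span of the family and satisfies
\[
\begin{array}{ll}
q\le u_f&\text{for a family $f$ of slots,}\\
q\le\gamma m&\text{for a family of rows,}\\
q\le u_i\text{ and }p\le\mu&\text{for compartment $i$ of a family of boxes.}
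\end{array}
\]

The linear program has a variable $x_{jo}\ge0$ for each job $j$ and each of its options $o$, and a variable $\omega_f\ge0$ for each family. For Sum-MSP it also has the offsets of the pieces in each type. It minimizes the total charge subject to the following constraints.
\begin{enumerate}
\item For each job, $\sum_ox_{jo}=1$.
\item The layout of each type is feasible. For a family of slots, $\omega_f\ge u_f$. For a family of boxes, $\omega_f$ is at least the least width that supports its profile.
\item A family of slots receives at most $g_f$ jobs. A family of rows receives total width at most $g_f\omega_f$. The compartments of a family of boxes satisfy~\eqref{eq:fit} with $\omega=\omega_f$ and $F=g_f(\eta+\mu)$. In these sums, each option is counted with the factor $x_{jo}$.
\end{enumerate}
All constraints are linear, and only those under 3 link different jobs. Let the constant $E\ge1$ bound their number. In addition to the blueprint, we guess the options of the $E/\delta$ jobs of largest weight, or of all jobs if there are fewer, and fix their variables accordingly. This is a polynomial number of guesses. Every job whose option is not fixed has weight at most $\delta W/E$.

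By Lemmas~\ref{lem:families} and~\ref{lem:short}(a), for some guess the linear program has a solution of value at most $\OPT_1+6\delta W$. It remains to turn a solution into a schedule.

\begin{lemma}\label{lem:round}
If the linear program for some guess has optimal value $V$, we can find in polynomial time a partial schedule of length at most $1+6\delta$ and cost at most $V+7\delta W$.
\end{lemma}
\begin{proof}
Solve the linear program and fix the widths and offsets at their values. Then compute a basic optimal solution in the remaining variables. If $n'$ jobs have no fixed option, at most $n'+E$ of these variables are positive. Each of the $n'$ jobs needs at least one of them, so at most $E$ jobs are split between options. We reject these jobs. This preserves all constraints and raises the charge by at most $\delta W$.

Now every job has one option. We give each cluster the layout of its type and distribute the jobs of each family $f$ over its $g_f$ pieces.

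\emph{Slots.} Each job gets a slot of its own.

\emph{Rows.} By Lemma~\ref{lem:width}, all but at most $g_f-1$ jobs can be placed side by side in the $g_f$ rows. We collect the removed jobs of all families. Each has width at most $\gamma m$, so any $1/\gamma$ of them can share a spare cluster on disjoint intervals of machines. By the third property in Lemma~\ref{lem:families}, there are enough spare clusters.

\emph{Boxes.} Lemma~\ref{lem:short}(b) gives one packing of width $\omega_f$ and length at most $\eta'$ for each of the $g_f$ pieces.

If the family has span $[a,b]$, we start its jobs or packings at time $(a+1)\eta'$. This includes its jobs on spare clusters. By admissibility, all of these jobs have been released, and they finish by $(b+2)\eta'$. So pieces with disjoint spans run at disjoint times, and the feasibility of the layouts makes the schedule feasible. For Sum-MSP, we round the machine coordinates down as in Section~\ref{sec:part}.

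Finally, $b\eta\le1$ implies
\[
(b+2)\eta'\le b\eta+5\delta+2\eta'\le b\eta+6\delta .
\]
Hence the length is at most $1+6\delta$, and the cost exceeds the charge by at most $6\delta W$.
\end{proof}

\subsection{Summary}
Given an instance and $\eps$, the complete algorithm performs the following steps.
\begin{enumerate}
\item Compute the reference schedule and the values $t_j$ (Lemma~\ref{lem:ref}).
\item Split the jobs into the sets $\jobs_i$ with the horizons $H_i$ (Lemma~\ref{lem:reduction}).
\item For each nonempty $\jobs_i$, enumerate the blueprints and the options of the heaviest jobs. Solve the linear program for each guess.
\item For each feasible guess, reject the split jobs and cut the merged families into their pieces (Lemma~\ref{lem:round}). Keep the partial schedule of least $H_i$-cost.
\item Append the rejected jobs using the reference schedule, and run the schedules of the sets $\jobs_i$ one after another.
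\end{enumerate}
Steps 3 and 4 solve polynomially many linear programs of polynomial size. In the scaled instance, they produce a partial schedule of length at most $1+6\delta$ and cost at most $\OPT_1+13\delta W$. This proves Theorem~\ref{thm:horizon}, and Theorem~\ref{thm:main} follows by Lemma~\ref{lem:reduction}.

\section{Conclusion}
We have given a PTAS for the total weighted completion time of rigid and moldable parallel jobs with release dates on any number of identical clusters, with or without contiguity. Together with strong NP-hardness, this determines how well these problems can be approximated in polynomial time.

The degree of the polynomial grows very quickly with $1/\eps$, so the algorithm is not practical. We leave open whether a running time of the form $f(1/\eps)$ times a fixed polynomial is possible. It is also open whether the result extends to clusters of arbitrary different sizes and speeds. Our proof uses identical clusters when it moves the widest pieces onto the least valuable clusters.

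\end{document}
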